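\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}
\begin{center}
{\bf\LARGE Local equations of Fano varieties of lines on singular cubic fourfolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Yamagishi proved that, for a cubic fourfold with simple singularities and no planes, every singularity of the Fano variety of lines also occurs on the Hilbert scheme of two points on a surface with ADE-singularities. We give an elementary proof. The isomorphism is a change of coordinates on the Grassmannian, obtained from the Morse lemma and the Weierstrass theorems, and the assumption on planes is not needed. Separately, we reprove Yamagishi's auxiliary theorem on $K3^{[2]}$-type contractions by a lattice computation.
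\end{abstract}

\section{Introduction}\label{1}

The lines on a smooth cubic fourfold form an irreducible holomorphic symplectic manifold \cite{BD}. If the cubic $X$ acquires simple singularities and contains no plane, its Fano variety of lines $F(X)$ becomes a singular symplectic variety, as C.~Lehn showed in \cite{Le}. Yamagishi \cite{Y1} determined the singularities of $F(X)$. They are those of $\Hilb^2(\Gamma)$, where $\Gamma$ is a surface whose singular points have the same ADE-types as those of $X$. In this article we give a short direct proof of this result (Theorems \ref{thm:main1} and \ref{thm:main2}), which also applies when $X$ contains planes.

The proof in \cite{Y1} is global. It realizes a symplectic resolution of $F(X)$ as a moduli space of Bridgeland stable objects on a twisted $K3$ surface, and classifies the possible 2-dimensional fibers. It then applies the main theorem of \cite{Y2}, by which such a fiber determines its formal neighborhood. Certain singular cyclic cubic fourfolds have since been studied in \cite{BHS} and \cite{BCL}, but we know of no other proof of the general statement.

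We deduce the main theorems from a description of $F(X)$ near an arbitrary line $l$ (Theorem \ref{thm:local}). Near its singular points on $l$, the cubic has an equation $\varphi(t,u_1,u_2)+y_1y_2=0$, and $\varphi=0$ is the surface $\Gamma$. A line on $X$ close to $l$ meets the hypersurface $y_2=0$ in a scheme of length at most two, on which $\varphi$ must vanish. This defines a map from $F(X)$ to a Hilbert scheme of $\Gamma$. One differentiation shows that the map is an isomorphism, up to a smooth factor. The coordinates that we use on the Hilbert scheme are standard; see \cite[Ch.~6]{AH} and \cite{Man}.

The proof of the main theorems is complete at the end of \S\ref{3}. In \cite{Y1} they are derived from a theorem on contractions of $K3^{[2]}$-type manifolds. We do not need that theorem, but it is of independent interest, and in \S\ref{4} we prove it without classifying fibers or gluing formal neighborhoods. That section is not elementary, since it relies on the general theory of moduli spaces and quiver varieties.

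\section{Generalities on $F(X)$ and $\Hilb^2(\Gamma)$}\label{2}

We work over $\C$. Fano schemes and Hilbert schemes carry their natural scheme structures. Our isomorphisms are isomorphisms of complex analytic germs, so they also identify the formal completions.

Let $X\subset\PP^5$ be a cubic hypersurface with only simple singularities. This means that near each singular point it has an equation $x_1^2+x_2^2+\psi(x_3,x_4,x_5)=0$, where $\psi=0$ is a surface singularity of some type $T_n$ with $T=\bA,\bD$ or $\bE$. In particular the singular points are isolated, and the Hessian has rank at least two at each of them. For $p\in\Sing(X)$, let $S_p\subset F(X)$ be the reduced locus of lines through $p$.

We use two classical tools. The first is the {\em Morse lemma with parameters} (see \cite[\S11]{AGV}). Let $f(s,z)$, with $s\in\C^3$ and $z\in\C^2$, be holomorphic near a critical point $p$ at which the matrix $(\partial^2f/\partial z_i\partial z_j)$ is invertible. Then there are functions $y_1,y_2$ vanishing at $p$ such that $(s,y_1,y_2)$ are local coordinates and $f=\varphi(s)+y_1y_2$. If $f=0$ has a singularity of type $T_n$ at $p$, then so does the surface $\varphi=0$. Indeed, adding squares of new variables does not change the Tjurina algebra, and this algebra determines an isolated hypersurface singularity of given dimension \cite{MY}.

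The second is the pair of {\em Weierstrass theorems}. Let $P_0(t)$ be a monic polynomial of degree $d$. Let $h_\lambda(t)$ be holomorphic in $(\lambda,t)$, for $\lambda$ near $0$ and $t$ near the roots of $P_0$.
\begin{itemize}
\item If $h_0$ is a unit times $P_0$, then $h_\lambda=e_\lambda P_\lambda$, where $e_\lambda$ is a unit and $P_\lambda$ is a monic polynomial of degree $d$ deforming $P_0$. Both are holomorphic in $\lambda$.
\item For any monic $P$ near $P_0$, the function $h_\lambda$ is congruent modulo $P$ to a unique polynomial of degree $<d$. We denote it by $h_\lambda\bmod P$. It is holomorphic in $(\lambda,P)$.
\end{itemize}
When $P_0$ has several roots, one applies the usual statements at each root and uses the Chinese remainder theorem.

Next we write down equations for the Hilbert schemes of a surface $\Gamma=\{\varphi(t,u)=0\}$ in an open subset of $\C^3$, where $u=(u_1,u_2)$. The subschemes of length $d$ that are embedded into $\C$ by $t$ form an open subset of $\Hilb^d(\C^3)$. Such a subscheme, or a family of them, is uniquely of the form $\{P(t)=0,\ u=\bar u(t)\}$. Here $P$ is monic of degree $d$, and $\bar u$ is a pair of polynomials of degree $<d$. In the coordinates $(P,\bar u)$, the scheme $\Hilb^d(\Gamma)$ is therefore defined by
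\begin{equation}\label{eq:hilb}
\varphi(t,\bar u(t))\bmod P=0.
\end{equation}
At a reduced subscheme $\{q_1,q_2\}$, the germ of $\Hilb^2(\Gamma)$ is $(\Gamma,q_1)\times(\Gamma,q_2)$. The following known lemma serves to name the other singularities.

\begin{lem}[{cf.\ \cite[\S2]{Y2}}]\label{lem:sing}
Let $\Gamma$ be a surface whose only singular point $q$ is an ADE-singularity. Then $\Hilb^2(\Gamma)$ is a normal fourfold, and its reduced singular locus is isomorphic to the blowing-up of $\Gamma$ at $q$.
\end{lem}

\begin{proof}
The subschemes missing $q$ form a smooth fourfold, and the others form a set of dimension two. Since (\ref{eq:hilb}) consists of two equations in six variables, $\Hilb^2(\Gamma)$ is a local complete intersection of dimension four. It is normal by Serre's criterion.

Every subscheme $\{q,q'\}$ with $q'\ne q$ is a singular point. It remains to look at subschemes close to $q$, which we place at the origin. At a solution of (\ref{eq:hilb}), write $\varphi(t,\bar u(t))=QP$. The derivative of (\ref{eq:hilb}) sends $(\dot P,\dot u)$ to
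$$(\varphi_{u_1}\dot u_1+\varphi_{u_2}\dot u_2-Q\dot P)\bmod P.$$
It fails to be surjective exactly when $\varphi_{u_1}$, $\varphi_{u_2}$ and $Q$ all vanish at some root of $P$. Such a root is a multiple zero of $\varphi(t,\bar u(t))$, so $\varphi_t$ vanishes there too, and the corresponding point of $\Gamma$ is $q$. Hence the singular points are those for which $\bar u=bt$, $P=t(t-s)$, and $t^2(t-s)$ divides $\varphi(t,bt)$. The last condition says that $(s,b)$ is a zero of the holomorphic function $s^{-2}\varphi(s,bs)$. This is the equation of the blowing-up in a standard chart.
\end{proof}

By a {\em 0-dimensional leaf} of a fourfold we mean a singular point at which the reduced singular locus is not a smooth surface. For a symplectic fourfold, these are the 0-dimensional symplectic leaves of \cite[Thm.~2.3]{K}. By Lemma \ref{lem:sing}, the 0-dimensional leaves of $\Hilb^2(\Gamma)$ are the singular points of the blowing-up of $\Gamma$. Table \ref{table1} recalls these points, together with the names given in \cite{Y1} to the germs of $\Hilb^2(\Gamma)$ at them. Here $\bD_3=\bA_3$. The three points for $\bD_4$ are permuted by an automorphism of $(\Gamma,q)$, so they share one name.

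\begin{table}[ht]
\centering
\caption{The 0-dimensional leaves of $\Hilb^2(\Gamma)$}\label{table1}
\vspace{2mm}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}
\hline
$(\Gamma,q)$&singular points of the blowing-up&germs of $\Hilb^2(\Gamma)$\\
\hline\hline
$\bA_1,\ \bA_2$&none&none\\ \hline
$\bA_n\ (n\ge3)$&$\bA_{n-2}$&$\bar{\bA}_n$\\ \hline
$\bD_4$&$3\bA_1$&$\bar{\bD}_{4,\mathrm{I}}$\\ \hline
$\bD_n\ (n\ge5)$&$\bA_1$ and $\bD_{n-2}$&$\bar{\bD}_{n,\mathrm{I}}$ and $\bar{\bD}_{n,\mathrm{II}}$\\ \hline
$\bE_6,\ \bE_7,\ \bE_8$&$\bA_5,\ \bD_6,\ \bE_7$&$\bar{\bE}_6,\ \bar{\bE}_7,\ \bar{\bE}_8$\\ \hline
\end{tabular}
\end{table}

We can now state the main theorems. For cubics without planes they are due to Yamagishi \cite[Thm.~2.4 and 2.5]{Y1}, and the normality and the description of the singular locus go back to \cite{Le}.

\begin{thm}\label{thm:main1}
Let $X\subset\PP^5$ be a cubic hypersurface with only simple singularities. Then $F(X)$ is a normal fourfold with singular locus $\bigcup_{p\in\Sing(X)}S_p$. Each of its germs is isomorphic to a germ of $\Hilb^2(\Gamma)$ for a surface $\Gamma$ with ADE-singularities.

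If a line $l\in F(X)$ joins two singular points $p_1,p_2$ of $X$, then
$$(F(X),l)\cong(\Gamma_1,q_1)\times(\Gamma_2,q_2),$$
where $(\Gamma_i,q_i)$ is the surface singularity of the same ADE-type as $p_i$.
\end{thm}

\begin{thm}\label{thm:main2}
Let $X$ be as above, and let $p\in X$ be a singular point of type $T_n$. Let $l\in S_p$ be a 0-dimensional leaf of $F(X)$ such that every irreducible component of $\Sing(F(X))$ through $l$ lies in $S_p$. Then
$$(F(X),l)\cong
\begin{cases}
\bar{\bA}_n&\text{if }T=\bA,\\
\bar{\bD}_{n,\mathrm{I}}\text{ or }\bar{\bD}_{n,\mathrm{II}}&\text{if }T=\bD,\\
\bar{\bE}_n&\text{if }T=\bE.
\end{cases}$$
For $T=\bD$, the germ $(S_p,l)$ has type $\bA_1$ in the first alternative and type $\bD_{n-2}$ in the second.
\end{thm}

\section{Proof of the main theorems}\label{3}

Both theorems follow from a statement that treats all lines at once. Fix a line $l\subset X$, and let $p_1,\dots,p_k$ be the singular points of $X$ on $l$ (possibly $k=0$). Let $d$ be the length of the scheme $l\cap\Sing(X)$, which is cut out on $l$ by the partial derivatives of the cubic. These derivatives are quadrics, so $k\le d\le2$.

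\begin{thm}\label{thm:local}
There is an isomorphism
$$(F(X),l)\cong(\Hilb^d(\Gamma),\xi)\times(\C^{4-2d},0).$$
Here $\Gamma$ is a surface with singular points $q_1,\dots,q_k$ of the same ADE-types as $p_1,\dots,p_k$, and $\xi$ is a subscheme with support $\{q_1,\dots,q_k\}$.
\end{thm}

We begin by choosing coordinates. Remove from $\PP^5$ a hyperplane that meets $l$ in a single point, at which $X$ is smooth. In the remaining $\C^5$, put the origin on $l$ and parametrize $l$ as $te_0$ with $t\in\C$. Let $f$ be the affine equation of $X$, and let $P_0(t)$ be the monic polynomial of degree $d$ that defines $l\cap\Sing(X)$.

\begin{lem}\label{lem:split}
There are linear coordinates $(t,u,z)\in\C\times\C^2\times\C^2$, with $l$ as the $t$-axis, for which the following hold.
\begin{enumerate}
\item[(1)] The polynomials $g_j(t)=(\partial f/\partial z_j)(t,0,0)$, $j=1,2$, have degree two and greatest common divisor $P_0$.
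\item[(2)] Near each $p_i$ we have $f=\varphi(t,u)+y_1y_2$, where $(t,u,y_1,y_2)$ are local coordinates.
\item[(3)] Near each $p_i$, the function $y_2|_l$ is a unit times $P_0$, and it divides $y_1|_l$.
\end{enumerate}
\end{lem}

\begin{proof}
The restrictions to $l$ of the directional derivatives $\partial_ef$, $e\in\C^5$, form a vector space of polynomials of degree $\le2$ with greatest common divisor $P_0$. Some member has degree two, because $X$ is smooth at the point at infinity of $l$. Therefore the derivatives along two general vectors $e_1,e_2$ satisfy (1). The Hessian at each $p_i$ has rank at least two, so it is nondegenerate on the plane spanned by general $e_1,e_2$. Complete $e_0,e_1,e_2$ to a basis, and let $t,z_1,z_2,u_1,u_2$ be the corresponding coordinates. The Morse lemma gives (2).

By (2) and the chain rule, $\partial f/\partial z_1$ and $\partial f/\partial z_2$ generate the same ideal as $y_1$ and $y_2$. So by (1), the functions $y_1|_l$ and $y_2|_l$ generate the ideal $(P_0)$ at $p_i$. We obtain (3) by numbering them, at each $p_i$ separately, so that the vanishing order of $y_2|_l$ is at most that of $y_1|_l$.
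\end{proof}

Let $q_i\in\C^3$ be the image of $p_i$ under $(t,u)$. These points are distinct. We let $\Gamma$ be the surface $\varphi=0$ in a union of small disjoint neighborhoods of them. It has the required singularities.

The lines near $l$ are the graphs $t\mapsto(t,u(t),z(t))$, where $u(t)$ and $z(t)$ are pairs of polynomials of degree $\le1$. Their eight coefficients are coordinates on the Grassmannian centered at $l$. The scheme $F(X)$ is defined by the coefficients of the cubic polynomial $f(t,u(t),z(t))$.

For any line near $l$, whether or not it lies on $X$, put $Y_j(t)=y_j(t,u(t),z(t))$ for $t$ near the roots of $P_0$. By Lemma \ref{lem:split} and Weierstrass preparation,
\begin{equation}\label{eq:split}
f(t,u(t),z(t))=\varphi(t,u(t))+Y_1Y_2,\qquad Y_2=eP,
\end{equation}
where $e$ is a unit and $P$ is monic of degree $d$. (If $d=0$, then $P=1$ and (\ref{eq:split}) is vacuous.) Now divide the cubic polynomial by $P$:
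\begin{equation}\label{eq:divide}
f(t,u(t),z(t))=A+BP,\qquad\deg A<d,\quad\deg B\le3-d.
\end{equation}
The polynomials $P$, $A$ and $B$ depend holomorphically on the line, and $F(X)$ is defined by $A=B=0$. Comparing (\ref{eq:split}) with (\ref{eq:divide}) gives
\begin{equation}\label{eq:A}
A=\varphi(t,u(t))\bmod P.
\end{equation}

\begin{lem}\label{lem:coord}
The coefficients of $u(t)$, $P-P_0$ and $B$ form a system of local coordinates on the Grassmannian at $l$.
\end{lem}

\begin{proof}
There are $4+d+(4-d)=8$ of them. Take a tangent vector $(\dot u,\dot z)$ at $l$, and denote derivatives along it by a dot. By the inverse function theorem, it is enough to show that $\dot u=0$ and $\dot P=\dot B=0$ imply $\dot z=0$.

Under these assumptions, (\ref{eq:A}) gives $\dot A=0$. Differentiating (\ref{eq:divide}) and then (\ref{eq:split}), we get
$$g_1\dot z_1+g_2\dot z_2=0,\qquad (y_2|_l)\dot Y_1+(y_1|_l)\dot Y_2=0,\qquad\dot Y_2=\dot eP_0.$$
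Since $y_2|_l$ divides $y_1|_l$, the last two equations show that $P_0$ divides both $\dot Y_1$ and $\dot Y_2$. We have $\dot Y=(\partial y/\partial z)\dot z$, and the matrix $\partial y/\partial z$ is invertible at each $p_i$. Hence $P_0$ divides the polynomials $\dot z_1$ and $\dot z_2$. The first equation now reads
$$\frac{g_1}{P_0}\cdot\frac{\dot z_1}{P_0}=-\frac{g_2}{P_0}\cdot\frac{\dot z_2}{P_0}.$$
As $g_1/P_0$ and $g_2/P_0$ are coprime, $g_2$ divides $\dot z_1$ and $g_1$ divides $\dot z_2$. But $\deg g_j=2$ and $\deg\dot z_j\le1$, so $\dot z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use the coordinates of Lemma \ref{lem:coord}. The equations $B=0$ simply remove some of the coordinates. By (\ref{eq:A}), the germ $(F(X),l)$ is then the germ at $(P_0,0)$ of the scheme
$$\{(P,u(t))\mid\varphi(t,u(t))\bmod P=0\}.$$
Write $u=\bar u+wP$ with $\deg\bar u<d$ and $\deg w\le1-d$. Since $\varphi(t,u(t))\equiv\varphi(t,\bar u(t))$ modulo $P$, the equations become (\ref{eq:hilb}), and the $4-2d$ coefficients of $w$ are free. This proves the theorem, with $\xi=\{P_0(t)=0,\ u=0\}$.
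\end{proof}

\noindent{\bf Remark.} The ADE-types were used only to name the singularities of $\Gamma$, and the number of variables $u_i$ played no role. The same computation applies to a cubic hypersurface of any dimension $m\ge2$, provided that $l\not\subset\Sing(X)$ and that the Hessian has rank at least two at the singular points on $l$. Then $\Gamma$ has dimension $m-2$, and the smooth factor has dimension $(m-2)(2-d)$. For instance, each of the three lines on the cubic surface $x_0x_1x_2=x_3^3$ joins two points of type $\bA_2$, so it has multiplicity $3\cdot3=9$. This accounts for all 27 lines.

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Theorem \ref{thm:local},
$$(F(X),l)\cong
\begin{cases}
(\C^4,0)&\text{if }d=0,\\
(\Gamma,q_1)\times(\C^2,0)&\text{if }d=1,\\
(\Gamma,q_1)\times(\Gamma,q_2)&\text{if }d=2,\ k=2,\\
(\Hilb^2(\Gamma),\xi)&\text{if }d=2,\ k=1.
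\end{cases}$$
The first three are germs of Hilbert schemes of two points at reduced subschemes. All four are normal of dimension four, the last one by Lemma \ref{lem:sing}. The tangent space $T_lF(X)$ is the kernel of the map
$$(\dot u,\dot z)\mapsto (f_u|_l)\cdot\dot u+(f_z|_l)\cdot\dot z,$$
whose values are polynomials of degree $\le3$ divisible by $P_0$. So $\dim T_lF(X)\ge4+d$, and $F(X)$ is singular at $l$ exactly when $d>0$. This proves Theorem \ref{thm:main1}.

Now let $l$ be as in Theorem \ref{thm:main2}. For each singular point $p'$ of $X$, the locus $S_{p'}$ is cut out by a quadric and a cubic in the $\PP^4$ of lines through $p'$, so it has no isolated points. If $p'\ne p$, it meets $S_p$ in at most one point, so none of its components lies in $S_p$. The hypothesis therefore means that $k=1$, and $\Sing(F(X))$ coincides with $S_p$ near $l$.

The case $d=1$ is excluded, because the singular locus of $\Gamma\times\C^2$ is a smooth surface. Hence $(F(X),l)\cong(\Hilb^2(\Gamma),\xi)$, where $\Gamma$ has a single singular point, of type $T_n$. This isomorphism identifies the reduced singular loci. Thus $\xi$ is a 0-dimensional leaf, and $(S_p,l)$ is the corresponding singularity in the middle column of Table \ref{table1}. The right column gives Theorem \ref{thm:main2}.
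\end{proof}

\section{Contractions of $K3^{[2]}$-type manifolds}\label{4}

Here we prove the auxiliary theorem of \cite{Y1}. As in that paper, the target of the contraction is understood to carry an ample divisor.

\begin{thm}[{cf.\ \cite[Thm.~3.1]{Y1}}]\label{thm:contraction}
Let $\pi:Y\to Z$ be a birational morphism from a projective manifold of $K3^{[2]}$-type onto a normal projective variety. Suppose that $\pi$ is the only projective symplectic resolution of $Z$. Then every germ of $Z$ is isomorphic to a germ of $\Hilb^2(\Gamma)$ for a surface $\Gamma$ with at most ADE-singularities.
\end{thm}

We compare the two spaces through their local quiver models. This method is used for moduli spaces on $K3$ surfaces in \cite{AS}, and for framed affine Dynkin quivers in \cite{BC}. Call a class in $NS(Y)$ a {\em root} if its square is $-2$. Call it {\em even} if it pairs evenly with all of $H^2(Y,\Z)$, and {\em flopping} if it is even of square $-10$. We use the following general results.

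\begin{enumerate}
\item[(a)] (\cite[Thm.~1.3, 1.6 and \S9]{Mar}, \cite[Thm.~5.1]{DM}) The hyperplanes orthogonal to roots cut the positive cone into chambers, one of which is the interior of the movable cone. The hyperplanes orthogonal to flopping classes cut this chamber into the ample cones of the birational $K3^{[2]}$-type models of $Y$. Both arrangements are locally finite. A Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$ that matches the movable cones is induced by a birational map.

\item[(b)] (\cite[Lem.~2.6]{H}) If a Hodge structure of $K3$ type on the Mukai lattice has a nonzero multiple of the hyperbolic plane in its integral $(1,1)$-part, then it is the Hodge structure of a twisted $K3$ surface.

\item[(c)] (\cite[Thm.~1.1]{BM1}, \cite[\S\S2--3]{BM2}) On a projective twisted $K3$ surface, let $v$ be a Mukai vector with $v^2=2$. Let $\Omega$ be a complex algebraic class whose real and imaginary parts span a positive plane, and which is orthogonal to no algebraic $(-2)$-class. Then $\Omega$ or $\bar\Omega$ is the central charge of a stability condition $\sigma_0$. The $\sigma_0$-semistable objects of class $v$ and fixed phase have a proper good moduli space (\cite{AHH}; see \cite[Prop.~3.2]{Ou} for the twisted case). We denote its reduction by $M$; its points are the polystable objects. For generic $\sigma$ near $\sigma_0$, the space $M_\sigma(v)$ is a projective manifold of $K3^{[2]}$-type whose $H^2$ is Hodge isometric to $v^\perp$. Up to sign, the class $\mathrm{Im}(\Omega/(\Omega,v))$ is nef on $M_\sigma(v)$. It has degree zero exactly on the curves contracted by $M_\sigma(v)\to M$.

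\item[(d)] (\cite[\S5]{Da}; see also \cite{AS}) Let $\bigoplus F_j^{\oplus n_j}$ be a point of $M$, where the $F_j$ are distinct stable objects of classes $a_j$. Form the quiver with $1+a_j^2/2$ loops at the vertex $j$ and $(a_i,a_j)$ edges between $i\ne j$. The germ of $M$ at this point is the germ at the origin of the affine quiver variety of dimension vector $(n_j)$. This is a general property of 2-Calabi--Yau categories. The same rule gives the germs of a quiver variety $\mathfrak M_\theta$, if one uses the negative of the Cartan pairing \cite[\S3]{BS}. Moreover, a positive root $a$ of a quiver with $\theta(a)=0$ is the dimension vector of a $\theta$-stable module over the preprojective algebra whenever it is not a sum of two or more such roots \cite[Thm.~1.3]{BS}.

\item[(e)] (\cite{Kr}, \cite{CGGS}) Take an affine ADE diagram with simple roots $\rho_0,\dots,\rho_r$, extending vertex $\rho_0$ and minimal imaginary root $\delta$. The affine quiver variety of dimension vector $\delta$ is the corresponding surface singularity $\Gamma$. Join a new vertex $\rho_\infty$ to $\rho_0$ by one edge. Put $\theta(\rho_\infty)=-2$, $\theta(\rho_0)=1$ and $\theta(\rho_i)=0$ for $1\le i\le r$. Then $\mathfrak M_\theta(\rho_\infty+2\delta)\cong\Hilb^2(\Gamma)$.
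\end{enumerate}

Let $H$ be the pullback to $Y$ of an ample class on $Z$, so that $Z=\mathrm{Proj}\bigoplus_mH^0(Y,mH)$. The lattice $N=H^\perp\subset NS(Y)$ is negative definite. The reflections in its roots generate a finite group $W$ fixing $H$. By (a), the movable cone agrees near $H$ with a fundamental chamber of $W$. This has the following consequence.

\begin{enumerate}
\item[($*$)] If a Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$ sends $\pm H$ to a nef class $H'$, then $H'$ contracts $Y'$ onto a variety isomorphic to $Z$.
\end{enumerate}
Indeed, after composing with a sign and an element of $W$, the isometry matches the movable cones. It then comes from a birational map, which identifies the section rings of $H$ and $H'$.

\begin{lem}\label{lem:lattice}
The lattice $N$ contains no flopping class. If it contains no root, or if it contains an even root, then Theorem \ref{thm:contraction} holds for $Z$.
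\end{lem}

\begin{proof}
Suppose that $\kappa\in N$ is flopping. It is not proportional to a root. So after applying an element of $W$, we may assume that $\kappa^\perp$ meets the interior of the movable cone arbitrarily near $H$. Then $H$ is nef on two different models of $Y$. By the base point free theorem both are resolutions of $Z$, contrary to uniqueness.

If $N$ has no root either, then $H$ is ample by (a), and $Z$ is smooth. If $\eta\in N$ is an even root, then $H^2(Y,\Z)=\eta^\perp\oplus\Z\eta$, and $\eta^\perp$ is the $K3$ lattice. No root $s\in N$ is orthogonal to $\eta$, since $\eta+2s$ would be flopping. By the surjectivity of the period map, $\eta^\perp\cong H^2(S,\Z)$ for a $K3$ surface $S$ on which $H$ is ample. Applying ($*$) to $Y'=\Hilb^2(S)$ gives $Z\cong\mathrm{Sym}^2(S)$. Its only singular germ is the product of $\C^2$ and the $\bA_1$-singularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
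By Lemma \ref{lem:lattice}, we may assume that $N$ contains a root $s$, but no even class of square $-2$ or $-10$. Write $H^2(Y,\Z)=v^\perp$ in the Mukai lattice, with $v^2=2$, and give $v$ the type $(1,1)$. As observed in \cite{Y1}, the classes $v\pm s$ are isotropic with pairing $4$. So by (b), this Hodge structure belongs to a twisted $K3$ surface. The surface is projective because $v$ and $H$ span a positive plane.

Choose $\varepsilon\in N\otimes\mathbb Q$ with $-\varepsilon^2<1/4$, orthogonal to no root of $N$, and put $\Omega=v+\varepsilon+iH$. Let $a$ be an integral $(1,1)$-class with $(a,H)=0$ and $a^2\ge-2$, and put $c=(a,v)$. We claim that
\begin{equation}\label{eq:sign}
c\ne1,\quad\text{and $(\Omega,a)$ has the sign of $c$ if $c\ne0$.}
\end{equation}
If $c=1$, then $2a-v\in N$ is an even class of square $4a^2-2$. Since $N$ is negative definite, this square is $-2$ or $-10$, which is excluded. For the second claim, write $a=\frac c2v+\lambda$ with $\lambda\in N\otimes\mathbb Q$. Then $(\Omega,a)=c+(\varepsilon,\lambda)$, and $(\varepsilon,\lambda)^2\le\frac14(2+c^2/2)<c^2$ by the Cauchy--Schwarz inequality. This proves (\ref{eq:sign}). Together with the choice of $\varepsilon$, it shows that (c) applies to $\Omega$.

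We now determine the germ of $M$ at a polystable object. The class of each stable summand is orthogonal to $H$, has square $\ge-2$, and pairs positively with $\Omega$. The numbers $c$ of the summands add up to $2$. By (\ref{eq:sign}), exactly one summand has $c=2$, and its multiplicity is one. The others have classes $s_1,\dots,s_r$ which are roots of $N$, with some multiplicities $n_i>0$. So the first summand has class $a=v-\beta$, where $\beta=\sum n_is_i$.

Distinct stable summands pair nonnegatively, and $(\varepsilon,s_i)>0$ for all $i$. Hence the $s_i$ are the simple roots of a finite ADE diagram $\Delta$, possibly disconnected or empty. We also have
$$(\beta,s_i)=-(a,s_i)\le0,\qquad\beta^2=a^2-2\ge-4.$$
The first inequality says that $\beta$ is dominant. Each component of $\Delta$ contributes at most $-2$ to $\beta^2$, and a dominant vector of square $-2$ in an irreducible root lattice is the highest root. This leaves four cases, to which we apply (d) and (e).

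\medskip
\noindent{\bf Case 1.} $\beta=0$. The germ is $(\C^4,0)$.

\medskip
\noindent{\bf Case 2.} $\beta^2=-2$. The quiver is the affine diagram of $\Delta$ with dimension vector $\delta$, together with a loop at $\rho_0$. The germ is that of $\Gamma\times\C^2$.

\medskip
\noindent{\bf Case 3.} $\beta^2=-4$ and $\Delta$ has two components. The quiver consists of two affine diagrams glued at $\rho_0$, each with its dimension vector $\delta$. At this vertex of dimension one, the preprojective relation follows from the others by taking traces. The factor $\C^*$ of the group at this vertex can be omitted, because the diagonal scalars act trivially. So the quiver variety is a product $\Gamma_1\times\Gamma_2$.

\medskip
\noindent{\bf Case 4.} $\beta^2=-4$ and $\Delta$ is connected. Take the quiver with the extra vertex $\rho_\infty$ from (e) for the type $\Delta$, and identify $s_i$ with $\rho_i$. Like $v$, the vector $v'=\rho_\infty+2\delta$ has square $2$ and is orthogonal to $\rho_1,\dots,\rho_r$. The affine Weyl group contains the translation
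$$x\mapsto x-(x,\delta)\beta+\bigl((x,\beta)-\tfrac12\beta^2(x,\delta)\bigr)\delta,$$
which sends $\rho_\infty$ to $a'=v'-\beta$. Thus $a'$ is a positive root, and $\theta(a')=0$.

Suppose that $a'$ is a sum of two or more positive roots killed by $\theta$. The summand containing $\rho_\infty$ is then $a'-\gamma$, where $\gamma\ne0$ is a nonnegative combination of $\rho_1,\dots,\rho_r$. Its square is $-2+2(\beta,\gamma)+\gamma^2<-2$, which is impossible for a root. So there is a $\theta$-stable module of dimension vector $a'$. Adding $n_i$ copies of the simple module at each $\rho_i$ gives a point of $\mathfrak M_\theta(v')\cong\Hilb^2(\Gamma)$. It has the same local quiver and multiplicities as our point of $M$, so the two germs are isomorphic.

\medskip
In every case the germ of $M$ is a germ of some $\Hilb^2(\Gamma)$. In particular, $M$ is normal of pure dimension four. The points with $\beta\ne0$ form a set of dimension at most two, since the summands of class $s_i$ are rigid and $a^2+2\le2$. Hence the stable locus is dense in $M$. The map $M_\sigma(v)\to M$ is an isomorphism over this locus, so it is birational. By (c), it contracts exactly the curves on which the nef class $\pm H$ vanishes. As $M$ is normal, this map is the contraction defined by that class, and ($*$) gives $M\cong Z$.
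\end{proof}

\end{document}
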